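\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of commensurability]{A short proof of the
commensurability theorem for representation equivalent arithmetic lattices}
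\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhagwat, Pisolkar and Rajan, building on work of Prasad, Rapinchuk and
Garibaldi, showed that the representation spectrum of a uniform $S$-arithmetic
lattice determines its number field, and determines its commensurability class
up to finitely many possibilities. Outside the types $A_n$, $D_{2n+1}$ $(n>1)$
and $E_6$ there is only one possibility.

We give a short proof of this theorem. It uses neither generic tori nor the
classification of forms over local fields, and it treats all types, including
$D_{2n}$, by one argument. It also gives an explicit bound for the number of
commensurability classes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The eigenvalues of the Laplacian on a compact Riemannian manifold do not
determine it up to isometry. In the constructions of Vign\'eras \cite{V} and
Sunada \cite{S}, however, the isospectral manifolds share a finite cover. One is
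thus led to ask whether the spectrum of a locally symmetric space determines its
commensurability class.

For arithmetic spaces attached to absolutely simple groups, Prasad and
Rapinchuk \cite{PR} obtained general answers, conditional in higher rank on
Schanuel's conjecture. Bhagwat, Pisolkar and Rajan \cite{BPR} replaced the
Laplace spectrum by the representation $L^2(\Gamma\backslash G)$, and obtained
an unconditional theorem which also covers $S$-arithmetic lattices. They first
show that representation equivalent lattices meet the same conjugacy classes.
They then pass to characteristic polynomials, and compare the local ranks of the
two algebraic groups by means of generic tori. For type $D_{2n}$ they appeal to
separate work \cite{PR3,G}.

This note gives a simpler proof of their theorem. The idea is to keep the
conjugacy classes, which, unlike the adjoint characteristic polynomials, detect
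outer automorphisms. They single out an inner twisting between the two algebraic
groups, and this twisting is visibly trivial on $S$ and at infinity. At any other
place the closures of the lattices are compact and open. A passage to the limit
then shows that the two groups have the same rational cocharacters there, and
this is enough to compare their cohomology classes.

\section{Representation equivalent lattices}

A uniform lattice $\Gamma$ in a locally compact group $G$ gives a unitary
representation $R_\Gamma$ of $G$, by right translation on
$L^2(\Gamma\backslash G)$.

\begin{defn}
Two uniform lattices $\Gamma_1,\Gamma_2\subset G$ are \emph{representation
equivalent} if $R_{\Gamma_1}$ and $R_{\Gamma_2}$ are unitarily isomorphic.
\end{defn}

\subsection{Arithmetic lattices}
As in \cite{BPR}, we consider triples $(K,\sG,S)$ subject to three conditions.

\begin{description}
\item[H1] $K$ is a number field, and $\sG$ is a connected, absolutely almost
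simple $K$-group.
\item[H2] $S$ is a finite set of places of $K$, and $\sG$ is anisotropic at each
archimedean place outside $S$.
\item[H3] The set $S^i$ of places of $S$ where $\sG$ is isotropic is nonempty.
\end{description}

Let $\sO_K(S)$ be the ring of elements of $K$ integral at the finite places
outside $S$. A subgroup $\Gamma\subset\sG(K)$ is \emph{$S$-arithmetic} if it is
commensurable with $\sG(K)\cap GL_n(\sO_K(S))$ for one, equivalently every,
$K$-embedding $\sG\subset GL_n$. We use the following basic facts
\cite[Chapters 4 and 5]{PlR}. The group $\Gamma$ is a lattice in
\[ \sG_S=\prod_{v\in S}\sG(K_v), \]
and so is infinite by {\bf H3}. It is uniform if $\sG$ is anisotropic over $K$.
Isogenies over $K$, and in particular $K$-isomorphisms, carry $S$-arithmetic
subgroups to $S$-arithmetic subgroups.

Throughout, $\sH$ is the adjoint group of $\sG$, $\fh$ is its Lie algebra,
$g\mapsto\overline g$ is the isogeny $\sG\to\sH$, and $\Lambda\subset\sH(K)$ is
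the image of $\Gamma$. The same notation is used with subscripts $j=1,2$.

Uniform lattices $\Gamma_j\subset\sG_{j,S_j}$ are \emph{topologically
representation equivalent} if $\phi(\Gamma_1)$ and $\Gamma_2$ are representation
equivalent for some isomorphism of topological groups
$\phi:\sG_{1,S_1}\to\sG_{2,S_2}$. They are \emph{commensurable} if, after $K_1$
and $K_2$ are identified by a suitable isomorphism, some isomorphism
$\sH_1\to\sH_2$ over this field carries $\Lambda_1$ to a subgroup commensurable
with $\Lambda_2$.

\subsection{Main Theorem}
The following is the main theorem of \cite{BPR}.

\begin{thm}\label{main}
For $j=1,2$, let $(K_j,\sG_j,S_j)$ satisfy {\bf H1--H3}, with $\sG_j$
anisotropic over $K_j$, and let $\Gamma_j\subset\sG_j(K_j)$ be $S_j$-arithmetic.
If $\Gamma_1$ and $\Gamma_2$ are topologically representation equivalent, then:
\begin{enumerate}
\item $\sG_1$ and $\sG_2$ have the same geometric type.
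\item $K_1$ and $K_2$ are isomorphic.
\item Some isomorphism $\sigma:K_1\to K_2$ satisfies $S_1^i=\sigma^*(S_2^i)$.
\item If the type is not $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$, then $\sH_1$ and
$\sH_2$ are isomorphic over the common field, and $\Gamma_1$ and $\Gamma_2$ are
commensurable.
\item The arithmetic lattices topologically representation equivalent to
$\Gamma_1$ fall into finitely many commensurability classes.
\end{enumerate}
\end{thm}

\begin{rmk}
Results of this kind begin with Reid \cite{R} for arithmetic hyperbolic surfaces,
and with Chinburg, Hamilton, Long and Reid \cite{CHLR} in dimension three. The
general theory is that of weak commensurability \cite{PR}. The type $D_{2n}$ was
settled for $n>2$ in \cite{PR3}, and then for all $n\geq2$ by Garibaldi
\cite{G}.

The shortest earlier proof of Theorem \ref{main} that we know is that of
\cite{BPR}, with \cite{PR,G} for type $D_{2n}$. It uses the Selberg trace
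formula, the Borel--Tits theorem on abstract homomorphisms, Vinberg's theorem on
trace fields, the existence of generic tori with prescribed localization, the
$S$-unit theorem for tori, Chebotarev's theorem, the classification of real
forms, and the structure of $p$-adic groups of type $D_{2n}$. None of these is
needed below. Besides the basic theory of Lie groups, algebraic groups and
arithmetic subgroups, we use only the classical results on Galois cohomology
listed in Theorem \ref{classical}. The two deepest, Kneser's theorem and the
Hasse principle, are also used in the earlier proof.
\end{rmk}

\begin{rmk}
Several ideas come from the earlier work. The reduction to elementwise conjugacy
is from \cite{BPR}. Recovering the field from traces, and concluding by the
Hasse principle, follow \cite{PR,BPR}. Stable conjugacy of lattices is considered
in \cite{Ra}, and is mentioned as a possible alternative in the closing remarks
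of \cite{BPR}. As in \cite{G}, we compare two cohomology classes of the
quasi-split form place by place, and test them with minuscule weights. Further
attributions accompany the lemmas.
\end{rmk}

\section{Elementwise conjugacy}

\begin{defn}
For a subgroup $\Gamma$ of a group $G$, let $C(\Gamma)$ be the union of its
conjugates. Two subgroups $\Gamma_1,\Gamma_2$ are \emph{elementwise conjugate}
in $G$ if $C(\Gamma_1)=C(\Gamma_2)$.
\end{defn}

The next result is deduced from the trace formula in \cite[Section 3]{BPR}. The
positivity of the kernel underlying that formula is all that is required.

\begin{thm}\label{conj}
Representation equivalent uniform lattices in a locally compact group $G$ are
elementwise conjugate.
\end{thm}

\begin{proof}
We recover $C(\Gamma)$ from $R_\Gamma$. The set $C(\Gamma)$ is the projection to
$G$ of the closed subset $\{(z,g):zg=z\}$ of $(\Gamma\backslash G)\times G$. As
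$\Gamma\backslash G$ is compact, $C(\Gamma)$ is closed.

For $f\in C_c(G)$, the operator $R_\Gamma(f)$ has the continuous kernel
\[ k_f(x,y)=\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y) \]
on the compact space $(\Gamma\backslash G)^2$, and so is Hilbert--Schmidt. Take
$f,h\geq0$ in $C_c(G)$, and put $U=\{f>0\}$ and $V=\{h>0\}$. The
Hilbert--Schmidt inner product
\[ \langle R_\Gamma(f),R_\Gamma(h)\rangle=\iint k_f(x,y)\,k_h(x,y)\,dx\,dy \]
depends on $\Gamma$ only through the unitary class of $R_\Gamma$. It is positive
exactly when some set $x^{-1}\Gamma y$ meets both $U$ and $V$, that is, when
$UV^{-1}$ meets $C(\Gamma)$. The sets $UV^{-1}$ form a base for the topology of
$G$. Hence $R_\Gamma$ determines the closed set $C(\Gamma)$.
\end{proof}

\section{The inner twisting attached to a pair of lattices}

We start with some standard properties of arithmetic groups, and include their
short proofs. For (b) compare \cite[Lemma 2.6]{PR}; the argument for (c) is
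familiar from the proof of strong approximation \cite[Section 7.4]{PlR}.

Put $\Q_\infty=\R$ and let $p,q\leq\infty$. Recall that a closed subgroup of a
Lie group over $\Q_p$ is a Lie subgroup, and that a continuous homomorphism from
a Lie group over $\Q_p$ to one over $\Q_q$ is analytic if $p=q$ and locally
constant otherwise \cite[III, \S8]{Bou}.

\begin{lemma}\label{density}
Let $(K,\sG,S)$ satisfy {\bf H1--H3}, and let $\Gamma$ be $S$-arithmetic.
\begin{itemize}
\item[(a)] $\Lambda$ is Zariski dense in $\sR=R_{K/\Q}\sH$, and hence in $\sH$.
\item[(b)] The traces $\tr\Ad(x)$, $x\in\Lambda$, generate $K$ as a
$\Q$-algebra.
\item[(c)] For a finite place $v\notin S$, the closure of $\Lambda$ in
$\sH(K_v)$ is compact and open.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The identity component of the Zariski closure of $\Lambda$ in $\sR$ is a
$\Q$-subgroup, nontrivial because $\Lambda$ is infinite. The Zariski dense group
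$\sR(\Q)=\sH(K)$ commensurates $\Lambda$, so this subgroup is normal. Over
$\overline\Q$, the group $\sR$ is the product of the simple groups
${}^\iota\sH$, where $\iota$ runs over the embeddings $K\to\overline\Q$. The
Galois group permutes these factors transitively, so the subgroup is $\sR$.

(b) Otherwise the traces lie in a proper subfield, and two distinct embeddings
$\iota,\iota'$ agree on them. By (a), $\tr\Ad(g)=\tr\Ad(g')$ for all
$(g,g')\in{}^\iota\sH\times{}^{\iota'}\sH$. This is absurd, since $\tr\Ad$ is not
constant.

(c) A subgroup of finite index in $\Lambda$ is integral at $v$, so the closure
is compact. Let $v$ lie over $p$. Being infinite and compact, the closure has a
nonzero Lie algebra over $\Q_p$. This is a subspace of $\fh\otimes_KK_v$, which is
a simple ideal of ${\rm Lie}(\sR)\otimes\Q_p$. It is stable under $\Ad(\Lambda)$,
hence is an ideal by (a). So it equals $\fh\otimes_KK_v$, and the closure is
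open.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}, and fix an
isomorphism $\phi:\sG_{1,S_1}\to\sG_{2,S_2}$ giving the equivalence. By
differentiating $\phi$ at all places at once, we identify the fields and the
sets of places together.

\begin{prop}\label{fields}
There is an isomorphism $\sigma:K_1\to K_2$ with $S_1=\sigma^*(S_2)$ and with
the following property. Use $\sigma$ to write $K=K_1=K_2$ and $S=S_1=S_2$. Then
there are $K_v$-isomorphisms $\phi_v:\sH_1\to\sH_2$, for $v\in S$, such that
\[ \overline{\phi(g)}=\bigl(\phi_v(\overline g_v)\bigr)_{v\in S}
\qquad\text{for all } g=(g_v)\in\sG_{1,S}. \]
\end{prop}

\begin{proof}
Put $A_j=\prod_{v\in S_j}K_{j,v}$ and $L_j=\fh_j\otimes_{K_j}A_j$. Collecting the
places over each $p\leq\infty$ expresses $\sG_{j,S_j}$ as a product of Lie groups
over distinct fields $\Q_p$. By the facts recalled above, $\phi$ and $\phi^{-1}$
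respect these products near the identity, and are analytic there. Their
differentials give a bicontinuous isomorphism of Lie rings $D:L_1\to L_2$ with
\begin{equation}\label{eq:Ad}
\Ad(\phi(g))=D\circ\Ad(g)\circ D^{-1}\qquad(g\in\sG_{1,S_1}).
\end{equation}

The ring $A_j$ is the centroid of $L_j$, that is, the ring of additive maps
$E:L_j\to L_j$ commuting with every ${\rm ad}(X)$. Indeed, for such an $E$ and
for $a\in A_j$,
\[ E(a[X,Y])=[aX,EY]=aE([X,Y]). \]
Since brackets generate $L_j$ additively, $E$ is $A_j$-linear. By Schur's lemma
and absolute simplicity, it is a scalar on each $\fh_j\otimes K_{j,v}$.

Therefore $\sigma(a)=DaD^{-1}$ defines an isomorphism of topological rings
$\sigma:A_1\to A_2$, and $D$ is $\sigma$-semilinear. Taking traces over $A_1$ and
$A_2$ in (\ref{eq:Ad}) gives
\[ \tr\Ad(\phi(g))=\sigma(\tr\Ad(g)). \]
By Theorem \ref{conj}, $\sigma$ maps the set of traces of $\Gamma_1$ onto that of
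$\Gamma_2$. By Lemma \ref{density}(b), it maps the diagonal subfield
$K_1\subset A_1$ onto $K_2\subset A_2$.

Now $\sigma$ also maps each factor $K_{1,v}$ of $A_1$ homeomorphically onto a
factor $K_{2,w}$ of $A_2$, by a map extending $\sigma|_{K_1}$. So $v=\sigma^*w$,
and $S_1=\sigma^*(S_2)$. After the identifications, $D$ is a sum of $K_v$-linear
isomorphisms $D_v:\fh_1\otimes K_v\to\fh_2\otimes K_v$. Since
$\sH_j={\rm Aut}(\fh_j)^\circ$, conjugation by $D_v$ is a $K_v$-isomorphism
$\phi_v:\sH_1\to\sH_2$, and (\ref{eq:Ad}) is the required formula.
\end{proof}

\begin{proof}[Proof of Parts (1), (2) and (3) of Theorem \ref{main}]
Proposition \ref{fields} identifies the fields and the sets $S_j$, and makes
$\sH_1$ and $\sH_2$ isomorphic over $K_v$ for each $v$ in the nonempty set $S$.
They thus have the same type, and are isotropic at the same places of $S$.
\end{proof}

We keep these identifications, and fix an embedding
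$\overline K\to\overline{K}_v$ over $K$ for every place $v$.

\begin{defn}
Let $\sH,\sH'$ be adjoint groups over a field $F$ of characteristic zero. An
isomorphism $\psi:\sH\to\sH'$ over $\overline F$ is an \emph{inner twisting} if
\[ \psi^{-1}\circ{}^\tau\psi=\Int(c_\tau),\qquad c_\tau\in\sH(\overline F), \]
for all $\tau\in\Gal(\overline F/F)$. Its \emph{class} is that of the cocycle
$(c_\tau)$ in $H^1(F,\sH)$.
\end{defn}

\begin{lemma}\label{inner}
Let $a$ be an automorphism of an adjoint simple group over an algebraically
closed field of characteristic zero. If $a(x)$ is conjugate to $x$ for all $x$ in
a Zariski dense set, then $a$ is inner.
\end{lemma}

\begin{proof}
By density, $a$ fixes the character of every irreducible representation. After
composing with an inner automorphism, we may assume that $a$ preserves a Borel
subgroup and a maximal torus $T$ in it. Then $a$ fixes every highest weight.
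These span $X^*(T)\otimes\Q$, so $a$ acts trivially on the Dynkin diagram, and is
inner.
\end{proof}

\begin{prop}\label{twist}
There is an inner twisting $\psi:\sH_1\to\sH_2$ of $K$-groups such that:
\begin{itemize}
\item[(a)] $\psi(\Lambda_1)$ and $\Lambda_2$ are elementwise conjugate in
$\sH_2(\overline K)$;
\item[(b)] for every $v\in S$, the automorphism $\psi^{-1}\circ\phi_v$ is inner
over $\overline K_v$.
\end{itemize}
\end{prop}

\begin{proof}
Call $(x,y)\in\Lambda_1\times\Lambda_2$ \emph{matched} if $\phi_v(x)$ is
conjugate to $y$ in $\sH_2(K_v)$ for all $v\in S$. By Theorem \ref{conj} and
Proposition \ref{fields}, each element of $\Lambda_1$, and each element of
$\Lambda_2$, occurs in a matched pair.

Fix $w\in S$. The groups $\sH_1,\sH_2$ are isomorphic over $\overline K$, and all
symmetries of the Dynkin diagram are realized over $\overline K$. So there is a
$\overline K$-isomorphism $\psi$ which differs from $\phi_w$ by an inner
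automorphism over $\overline K_w$. If $(x,y)$ is matched, then $\psi(x)$ and $y$
are conjugate over $\overline K_w$, hence over $\overline K$ by the
Nullstellensatz. This gives (a).

Since $x$ and $y$ are $K$-rational, ${}^\tau\psi(x)$ is also conjugate to $y$,
for every $\tau\in\Gal(\overline K/K)$. Thus each of the automorphisms
$\psi^{-1}\circ{}^\tau\psi$ and $\psi^{-1}\circ\phi_v$ $(v\in S)$ sends every
element of $\Lambda_1$ to a conjugate. They are inner by Lemmas
\ref{density}(a) and \ref{inner}.
\end{proof}

Fix a quasi-split adjoint $K$-group $\sH_0$ and an inner twisting
$\psi_1:\sH_0\to\sH_1$, and put $\psi_2=\psi\circ\psi_1$. Let
$\xi_j\in H^1(K,\sH_0)$ be the class of $\psi_j$, and $\xi_{j,v}$ its image in
$H^1(K_v,\sH_0)$. For $F=K$ or $K_v$, the definition of $H^1$ gives
\begin{equation}\label{eq:same}
\xi_1=\xi_2\text{ over }F\iff
\Int(g)\circ\psi\text{ is defined over $F$ for some }g\in\sH_2(\overline F).
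\end{equation}
Let $Z$ be the centre of the simply connected cover $\widetilde\sH_0$ of
$\sH_0$, and let $\delta:H^1(K_v,\sH_0)\to H^2(K_v,Z)$ be the coboundary map.
The rest of Theorem \ref{main} will follow from a local comparison which holds
in all types.

\begin{thm}\label{main2}
Let $v$ be a place of $K$.
\begin{enumerate}
\item If $v\in S$ or $v$ is archimedean, then $\xi_{1,v}=\xi_{2,v}$.
\item Otherwise, $\delta(\xi_{1,v})$ and $\delta(\xi_{2,v})$ generate the same
subgroup of $H^2(K_v,Z)$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main2} and of commensurability}

Here are the results on Galois cohomology that we use.

\begin{thm}\label{classical}
Let $k$ be a finite extension of $\Q_p$, $p<\infty$, and $K$ a number field.
\begin{itemize}
\item[(a)] {\rm (Kneser \cite{Kn}; \cite[Theorem 6.20 and its Corollary]{PlR})}
If $N$ is a simply connected semisimple $k$-group and $Y$ is a central
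$k$-subgroup, the coboundary map $H^1(k,N/Y)\to H^2(k,Y)$ is bijective.
\item[(b)] {\rm (Tate duality \cite[II.5.2]{Se})} For a finite commutative
$k$-group $Y$, the map
\[ \Hom_k(Y,\Gm)\times H^2(k,Y)\to\Br(k)=\Q/\Z,\qquad(\chi,z)\mapsto\chi_*z, \]
is a perfect pairing of finite groups.
\item[(c)] {\rm (Hasse principle \cite[Theorem 6.22 and Section 6.2]{PlR})}
For an adjoint semisimple $K$-group $\sH$, the map
$H^1(K,\sH)\to\prod_vH^1(K_v,\sH)$ is injective. Each class is trivial at all
but finitely many places.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Part (1) of Theorem \ref{main2}]
For $v\in S$, use Proposition \ref{twist}(b) and (\ref{eq:same}). If $v\notin S$
is archimedean, then by {\bf H2} we have $K_v=\R$, and both groups $\sH_j(\R)$
are compact. The compact real forms $\psi(\sH_1(\R))$ and $\sH_2(\R)$ of
$\sH_2(\C)$ are conjugate. So some $\Int(g)\circ\psi$ maps the Zariski dense
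group $\sH_1(\R)$ into $\sH_2(\R)$. It is then defined over $\R$, and
(\ref{eq:same}) applies.
\end{proof}

For Part (2), fix a finite place $v\notin S$ lying over $p$, and put $k=K_v$. Say
that a cocharacter over $\overline k$ of a $k$-group \emph{descends} if it is
conjugate, under the $\overline k$-points of the group, to one defined over $k$.

The next lemma replaces the use of generic tori. It is a form of the equality of
local Tits indices, which is proved for weakly commensurable groups in
\cite[Theorem 6]{PR}.

\begin{lemma}\label{cochar}
A cocharacter $\lambda$ of $\sH_1$ descends if and only if $\psi\circ\lambda$
does.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ descends; we may take it to be defined over $k$. By Lemma
\ref{density}(c), the closure of $\Lambda_1$ contains $x=\lambda(t)$, where
$t=1+p^m$ and $m$ is large. Choose $x_n\in\Lambda_1$ tending to $x$. By
Proposition \ref{twist}(a), there are $y_n\in\Lambda_2$ conjugate to $\psi(x_n)$.
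The closure of $\Lambda_2$ is compact, so we may assume that $y_n$ tends to some
$y\in\sH_2(k)$.

By continuity, every regular class function on $\sH_2$ takes the same value at
$\psi(x)$ as at $y$, hence as at the semisimple part $y_s\in\sH_2(k)$. These
functions separate semisimple conjugacy classes over $\overline k$
\cite[\S6]{St}. Thus $y_s=\mu(t)$ for some conjugate $\mu$ of $\psi\circ\lambda$.
Now $\mu$ maps the Zariski dense subgroup $t^{\Z}\subset\Gm(k)$ into $\sH_2(k)$,
so it is defined over $k$. The converse follows by the same argument with
$\psi^{-1}$.
\end{proof}

It remains to read off cohomology classes from cocharacters. The relation
between isotropy and the Brauer classes $\chi_*\delta(\xi)$ goes back to Tits
\cite{T}, and minuscule weights are used for a similar purpose in \cite{G,DG}.
We claim no novelty for the following lemma.

\begin{lemma}\label{test}
For each $\chi\in\Hom_k(Z,\Gm)$ there is a cocharacter $\lambda$ of $\sH_0$ with
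the following property. For every inner twisting $\theta:\sH_0\to\sH'$ of
$k$-groups, with class $\xi\in H^1(k,\sH_0)$,
\[ \chi_*\delta(\xi)=0\iff\theta\circ\lambda\text{ descends}. \]
\end{lemma}

\begin{proof}
If $\chi$ is trivial, take $\lambda$ trivial. Otherwise, choose a Borel
$k$-subgroup of $\sH_0$ and a maximal $k$-torus $T$ in it, with inverse image
$\widetilde T$ in $\widetilde\sH_0$. Each nontrivial character of $Z$ is the
restriction of exactly one minuscule fundamental weight
\cite[VIII, \S7.3]{Bou}. Let $\omega$ be this weight for $\chi$, and $\alpha$ the
corresponding simple root. By uniqueness, both are fixed by
$\Gal(\overline k/k)$. Define the $k$-cocharacter $\lambda$ of $T$ by
$\langle\alpha,\lambda\rangle=1$ and $\langle\beta,\lambda\rangle=0$ for the
simple roots $\beta\neq\alpha$.

Let $M$ be the centralizer of $\lambda$ in $\sH_0$, and $(c_\tau)$ the cocycle of
$\theta$. The cocharacter $\theta\circ\Int(g)\circ\lambda$ is defined over $k$
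precisely when $g^{-1}c_\tau\tau(g)\in M$ for all $\tau$. Hence
$\theta\circ\lambda$ descends if and only if $\xi$ comes from $H^1(k,M)$.

Let $\widetilde M$ be the inverse image of $M$ in $\widetilde\sH_0$, and let $N$
be the derived group of this Levi subgroup. The simple coroots form a basis of
$X_*(\widetilde T)$, and those other than $\alpha^\vee$ generate the maximal
torus $N\cap\widetilde T$ of $N$. So $N$ is simply connected and
$N\cap\widetilde T=\ker\omega$. Therefore $\omega$ extends to a $k$-character of
$\widetilde M$ with kernel $N$.

If $\xi$ is represented by a cocycle in $M$, lift it to a cochain
$(\widetilde c_\tau)$ in $\widetilde M$. Then $\chi_*\delta(\xi)$ is represented
by the coboundary of $(\omega(\widetilde c_\tau))$, and so vanishes.

Conversely, suppose that $\chi_*\delta(\xi)=0$. Put $Y=\ker\chi=Z\cap N$, so that
$\chi$ identifies $Z/Y$ with some $\mu_n$. By Hilbert's Theorem 90,
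$H^2(k,\mu_n)$ injects into $\Br(k)$. Hence $\delta(\xi)$ comes from a class in
$H^2(k,Y)$. By Theorem \ref{classical}(a), that class is the coboundary of some
$\eta\in H^1(k,N/Y)$. The image of $\eta$ in $H^1(k,\sH_0)$ has the same
coboundary as $\xi$, so it equals $\xi$, again by Theorem \ref{classical}(a).
Since $N/Y\subset M$, the class $\xi$ comes from $H^1(k,M)$.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem \ref{main2}]
Given $\chi\in\Hom_k(Z,\Gm)$, take $\lambda$ as in Lemma \ref{test}. By Lemma
\ref{cochar}, $\psi_1\circ\lambda$ descends if and only if $\psi_2\circ\lambda$
does. Thus $\delta(\xi_{1,v})$ and $\delta(\xi_{2,v})$ are annihilated by the
same characters $\chi$. By Theorem \ref{classical}(b), they generate the same
subgroup.
\end{proof}

\begin{proof}[Proof of Part (4) of Theorem \ref{main}]
Outside the excluded types, $Z$ is killed by $2$, and so is each $H^2(K_v,Z)$.
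In such a group, elements generating the same subgroup are equal. Theorems
\ref{main2} and \ref{classical}(a) therefore give $\xi_{1,v}=\xi_{2,v}$ for all
$v$, and the Hasse principle gives $\xi_1=\xi_2$. By (\ref{eq:same}) there is a
$K$-isomorphism $\sH_1\to\sH_2$. It carries $\Lambda_1$ to an $S$-arithmetic
subgroup of $\sH_2(K)$, which is commensurable with $\Lambda_2$.
\end{proof}

\begin{proof}[Proof of Part (5) of Theorem \ref{main}]
Fix $\Gamma_1$, and with it $K$, $S$, $\sH_0$ and $\xi_1$. To each equivalent
lattice $\Gamma_2$ we have attached a class $\xi_2\in H^1(K,\sH_0)$. This class
determines $\sH_2$ up to $K$-isomorphism, and hence the commensurability class of
$\Gamma_2$.

For a finite place $v\notin S$, let $d_v$ be the order of $\delta(\xi_{1,v})$.
By Theorems \ref{main2} and \ref{classical}(a), there are at most $\varphi(d_v)$
possibilities for $\xi_{2,v}$, where $\varphi$ is Euler's function. At every
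other place there is just one. By Theorem \ref{classical}(c), $d_v=1$ for almost
all $v$, and $\xi_2$ is determined by its localizations. So the number of
commensurability classes is at most
\[ \prod_{v\notin S,\ v\text{ finite}}\varphi(d_v)<\infty. \qedhere \]
\end{proof}

\begin{rmk}
The $K$-isomorphism found in Part (4) is of the form $\Int(g)\circ\psi$, so it
differs from each $\phi_v$ by conjugation by an element of $\sH_2(K_v)$. Hence
the image of $\phi(\Gamma_1)$ in $\prod_{v\in S}\sH_2(K_v)$ is commensurable with
a conjugate of $\Lambda_2$ in that group. No further automorphism is needed.
\end{rmk}

\begin{rmk}
Proposition \ref{twist} uses conjugacy of elements, and not merely relations
among their eigenvalues. Thus the argument proves Theorem \ref{main} in full,
but it does not reprove the results of \cite{PR} on weak commensurability, or the
auxiliary theorem of \cite{BPR} on characteristic equivalence, which start from
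weaker hypotheses.
\end{rmk}

\end{document}
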